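\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[small]{caption}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Approximate EF1 with Frequency Predictions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online fair division with frequency predictions, an algorithm is told each agent's multiset of values and must then assign indivisible goods one by one as they arrive. Neoh and Teh (2026) proved that in this model a factor of $1/2$ for envy-freeness up to one good (EF1) is attainable with three agents, a factor of $(3-\sqrt5)/2$ with four, and no positive factor with five or more. We give a short, self-contained proof of their theorem with the same constants. The main simplification concerns four agents. We place the most valuable goods by one priority rule, where the original proof branches into several procedures. We allocate the other goods by an auction whose analysis comes down to adding the areas of three rectangles. For three agents, a rule with fixed rank thresholds replaces the repeated simulation of a picking sequence.
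\end{abstract}

\section{Introduction}

Many allocation problems leave no time to wait for all the resources. A food bank, for instance, has to pass on each donation before it knows what the next one will be \citep{AleksandrovEtAl2015}. \emph{Online fair division} models such situations: indivisible goods appear in sequence, each is assigned at once and for good, and the bundles are judged at the end \citep{AleksandrovWalsh2020}.

A standard test for these bundles is \emph{envy-freeness up to one good (EF1)}. It asks that no agent prefer another bundle to her own once the good she likes best has been taken out of that bundle \citep{LiptonEtAl2004,Budish2011}. The test can always be passed offline. A deterministic online algorithm that knows nothing about the future cannot pass it even approximately \citep{NeohPetersTeh2026}.

\citet{NeohPetersTeh2026} therefore gave the algorithm \emph{frequency predictions}, which list the values that each agent will see without saying when she will see them. They obtained EF1 for two agents and left the case of more agents open. \citet{NeohTeh2026} then showed that a constant approximation exists for three and four agents and for no larger number. Most of their proof is devoted to four agents, where it involves a long case analysis and a delicate estimate of a potential function.

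This paper proves the same theorem without either of these.

\subsection{Our Results}

We reprove the main theorem of \citet{NeohTeh2026} in full. With exact frequency predictions, deterministic polynomial-time online algorithms achieve $1/2$-EF1 for three agents (Theorem~\ref{thm:three}) and $(3-\sqrt5)/2$-EF1 for four agents (Theorem~\ref{thm:four}). For $n\geq5$ agents, every online algorithm fails to achieve any positive factor, already on $n+1$ goods with identical predictions and positive normalized values (Theorem~\ref{thm:five}). The statements are theirs and we do not improve the constants. Our proofs rely on no outside result.

Section~\ref{sec:three} treats three agents. We follow the route of Neoh and Teh, which solves an offline instance with a common ranking and transfers the solution through a picking sequence. Their transfer uses the meta-algorithm of \citet{NeohPetersTeh2026}, which simulates the remaining sequence on hypothetical goods at every arrival. We instead let turn $p$ accept any of its owner's $p$ best goods, and correctness follows from the pigeonhole principle (Lemma~\ref{lem:turns}).

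Section~\ref{sec:five} treats five or more agents. The instance is that of Neoh and Teh; we only merge the cases of its analysis.

Section~\ref{sec:four} treats four agents and contains our main contribution. From Neoh and Teh we keep the overall plan: give each agent one of her four best goods and at most two selected goods, cap her values at the fourth largest, and allocate the rest greedily with bounded potentials. The final split into two cases is also theirs. We replace the two technical lemmas that carry out this plan.
\begin{itemize}[leftmargin=1.5em]
\item Their selection procedure assigns roles to the agents adaptively and then branches into four cases, each with its own instructions, supported by an auxiliary rule with three exceptions. Ours is a single priority rule with fixed roles, and the only event that needs analysis is the first good that all interested agents must decline (Lemma~\ref{lem:select}).
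\item Their potential has a number of pieces that grows with the instance, and they bound it by differentiating in a parameter and applying a trapezoid estimate. We use an explicit bid and bound an agent's spending by three rectangles. On every instance their areas are $\varphi^{-1}$, $\varphi^{-3}$ and $\varphi^{-4}$, where $\varphi$ is the golden ratio, and these sum to $1$ (Lemma~\ref{lem:budget}).
\end{itemize}

\subsection{Further Related Work}

\paragraph{Online fair division.}
Besides the theorem above, \citet{NeohTeh2026} prove results on EF$k$, EFX and noisy predictions, which we do not revisit. With weaker information, such as each agent's largest value, approximate proportionality up to one good remains attainable \citep{NeohTehGaps2026,DuSun2026}. \citet{HuangTeh2026} work with picking sequences and ranked values in a model where earlier assignments may be revised. The counting fact behind our Lemma~\ref{lem:turns}, that one of the $p$ best goods is still available at turn $p$, is standard and appears there too.

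\paragraph{Offline fair division.}
The passage to a common ranking goes back to \citet{BouveretLemaitre2016}. \citet{PlautRoughgarden2020} and \citet{BarmanKrishnamurthy2020} showed that on such instances the envy-cycle procedure of \citet{LiptonEtAl2004} yields envy-freeness up to any good. \citet{CaragiannisEtAl2023} transferred this property to general instances in an epistemic form, and Section~\ref{sec:three} rests on their idea.

\paragraph{Bidding and predictions.}
We borrow the language of bids and bounded budgets from the offline bidding game of \citet{BabaioffEzraFeige2021}. Our bid divides the value of a good by roughly the bidder's current utility, with a floor computed from the predictions. A similar anticipated utility drives the greedy rule of \citet{BanerjeeEtAl2022} for online Nash welfare.

\section{Preliminaries}\label{sec:prelim}

Write $[z]=\{1,\ldots,z\}$. There are $n$ agents and a set $G$ of $m$ goods $g_1,\ldots,g_m$, which arrive in this order. Agent $i\in[n]$ has an additive valuation $v_i\geq0$, called \emph{normalized} if $v_i(G)=1$. An \emph{allocation} partitions $G$ into bundles $A_1,\ldots,A_n$.

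\paragraph{The online model.}
At the start, the algorithm receives the sorted list $a_{i1}\geq\cdots\geq a_{im}$ of the values of each agent $i$. On each arrival it sees all agents' values for the new good and assigns that good permanently. An adversary picks these values in response to the earlier assignments, subject to the lists. A guarantee has to hold in every possible run, also for a randomized algorithm. In proofs we fix one complete run, so we may speak of goods that have yet to arrive.

\subsection{Fairness Notions}

Let $D_i(S)$ be the value to agent $i$ of the bundle $S$ without a good that she values most, with $D_i(\varnothing)=0$. An allocation is \emph{$\alpha$-EF1} if $v_i(A_i)\geq\alpha D_i(A_j)$ whenever $i\neq j$. When $m<n$, handing the goods to distinct agents gives $1$-EF1, so our algorithms assume $m\geq n$.

\subsection{Ranks and Picking Sequences}

When a good $g$ arrives, its \emph{rank} for agent $i$ is the smallest index $r$ with $a_{ir}=v_i(g)$ that she has not used for an earlier good. Thus ranks are known on arrival, and each agent uses each rank in $[m]$ once. Her \emph{top $r$ goods} are those of rank at most $r$. For $B\subseteq[m]$, put $a_i(B)=\sum_{p\in B}a_{ip}$.

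We describe a \emph{picking sequence} by a partition $(B_1,\ldots,B_n)$ of the turns $1,\ldots,m$, where agent $i$ owns the turns in $B_i$. Turn $p$ \emph{accepts} the top $p$ goods of its owner. The \emph{threshold rule} assigns each arriving good to the earliest unused turn that accepts it, and gives the good to the owner of that turn.

\begin{lemma}\label{lem:turns}
The threshold rule finds a turn for every good. For each agent $i$, we have $|A_i|=|B_i|$ and $v_i(A_i)\geq a_i(B_i)$, and there is a bijection $\psi:G\setminus A_i\to[m]\setminus B_i$ with $v_i(g)\leq a_{i\psi(g)}$ for all $g\in G\setminus A_i$.
\end{lemma}

\begin{proof}
Set aside any good that finds no turn. If turn $p$ were never used, the $p$ goods that it accepts would all have gone to turns $1,\ldots,p-1$, which is impossible. So all $m$ turns are used and no good is set aside.

Each turn $p\in B_i$ gives agent $i$ a good of rank at most $p$. Hence $|A_i|=|B_i|$ and $v_i(A_i)\geq a_i(B_i)$. It also follows that, for every $r$, at most $|[r]\setminus B_i|$ of her top $r$ goods lie outside $A_i$. The rank of her $k$th best good outside $A_i$ is therefore at least the $k$th smallest element of $[m]\setminus B_i$, and we let $\psi$ match these two.
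\end{proof}

\section{Picking Sequences and Three Agents}\label{sec:three}

We choose the picking sequence by envy-cycle elimination. The next lemma is known \citep{PlautRoughgarden2020,BarmanKrishnamurthy2020}, and we include its proof for completeness.

\begin{lemma}\label{lem:efx}
For $m\geq n$, one can compute in polynomial time a partition of $[m]$ into nonempty sets $B_1,\ldots,B_n$ such that $a_i(B_j\setminus\{q\})\leq a_i(B_i)$ for all $i,j\in[n]$ and $q\in B_j$.
\end{lemma}

\begin{proof}
Start from $B_i=\{i\}$ and insert $p=n+1,\ldots,m$ in order. Say that $i$ envies $j$ if $a_i(B_j)>a_i(B_i)$. Before inserting $p$, as long as there is a cycle of envy, let each agent on it take the set of the next agent. This keeps the inequalities and lowers the number of envious pairs. Once no cycle remains, some agent $j$ is envied by nobody, and we add $p$ to $B_j$. The inequalities survive, because $a_{ip}\leq a_{iq}$ for $q\leq p$ gives $a_i((B_j\cup\{p\})\setminus\{q\})\leq a_i(B_j)\leq a_i(B_i)$.
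\end{proof}

\begin{theorem}\label{thm:three}
Given exact frequency predictions for three agents, $1/2$-EF1 can be guaranteed by a deterministic online algorithm running in polynomial time.
\end{theorem}

\begin{proof}
Run the threshold rule on the partition from Lemma~\ref{lem:efx}. Let $i,j,k$ be the three agents in any order, and take $\psi$ from Lemma~\ref{lem:turns} for agent $i$. The sets $\psi^{-1}(B_j)$ and $\psi^{-1}(B_k)$ partition $A_j\cup A_k$. By the two lemmas, deleting any good from either set leaves value at most $v_i(A_i)$ to agent $i$.

Since $|A_k|=|B_k|\geq1$, one of the two sets contains a good outside $A_j$, so its intersection with $A_j$ is worth at most $v_i(A_i)$. The intersection of the other set with $A_j$ is either empty or worth at most $v_i(A_i)$ after one deletion. Hence $D_i(A_j)\leq2v_i(A_i)$.
\end{proof}

For two agents the same algorithm is exactly EF1, since then $A_j=\psi^{-1}(B_j)$.

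\section{Impossibility for Five or More Agents}\label{sec:five}

With $n+1$ goods, the algorithm must give two goods to one agent and a single good to everybody else. The instance of \citet{NeohTeh2026} forces the last good into the pair and leaves it no acceptable partner.

\begin{theorem}\label{thm:five}
Let $n\geq5$ and $0<\alpha\leq1$. Exact frequency predictions do not allow any online algorithm to guarantee $\alpha$-EF1 for $n$ agents, even if $m=n+1$, all agents have the same predictions, and the valuations are positive and normalized.
\end{theorem}

\begin{proof}
Fix $K>1/\alpha$. Each agent's list consists of $1$, $K$, $K^2$ and $n-2$ copies of $K^3$. Dividing all values by their sum normalizes the instance, and we omit this common factor.

Call the recipient of $g_1$ agent~$1$. If $g_2$ goes to someone else, call that recipient agent~$2$. The adversary uses Table~\ref{tab:values}, leaving out the second row if agent~$1$ receives $g_2$. It can do so online, because all rows agree on $g_1$ and the last two rows agree on $g_2$.

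\begin{table}[ht]
\caption{The adversary's values. Each row is a permutation of the predicted list.}
\label{tab:values}
\centering
\begin{tabular}{@{}lccccccc@{}}
\toprule
 & $g_1$ & $g_2$ & $g_3$ & $g_4$ & $g_5$ & $g_6,\ldots,g_n$ (if any) & $g_{n+1}$\\
\midrule
Agent $1$ & $K^2$ & $K^3$ & $K$ & $1$ & $K^3$ & $K^3$ & $K^3$\\
Agent $2$ & $K^2$ & $K$ & $K^3$ & $K^3$ & $1$ & $K^3$ & $K^3$\\
All others & $K^2$ & $K$ & $K^3$ & $K^3$ & $K^3$ & $K^3$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

Suppose that a run ends in an $\alpha$-EF1 allocation. Some bundle has at least two goods and all values are positive, so no bundle is empty. Thus one bundle $S$ is a pair and the others are singletons. No owner of a singleton can value both goods of $S$ at least $K$ times as highly as her own good.

If $g_{n+1}$ formed a singleton, its owner would follow the last row and violate this condition. So $S=\{g,g_{n+1}\}$ for some $g$. In particular, $g_1$ and $g_2$ have different owners, and agent~$2$ is defined. Put $i=2$ if $g\in\{g_1,g_3,g_4\}$, and $i=1$ otherwise. Then $g_i\notin S$, so $A_i=\{g_i\}$. By the table, agent $i$ values both $g$ and $g_{n+1}$ at $Kv_i(g_i)$ or more, a contradiction.
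\end{proof}

\section{Four Agents: \texorpdfstring{$(3-\sqrt5)/2$}{0.382}-EF1 Guarantee}\label{sec:four}

Let $\varphi=(1+\sqrt5)/2$ and $C=\varphi^2$, so that $1/C=(3-\sqrt5)/2$. The algorithm has two parts. A selection rule, which looks only at ranks, places a few of the best goods. Every other good is auctioned when it arrives.

\paragraph{Selecting goods.}
Each agent $i$ keeps a \emph{wish list} $L_i$. At first, the wish lists of agents $1,2,3,4$ consist of their own top $2,2,3,4$ goods, respectively. When an agent receives a good of rank $r$ from her wish list, the list shrinks to her top $r-1$ goods if $r\geq3$, and becomes empty if $r\leq2$. Nothing else changes it. In particular, a good that goes to another agent stays on the list.

A good is \emph{selected} if it is on some wish list when it arrives, and an agent \emph{holds} the selected goods given to her. Two distinct goods \emph{clash} if both are currently in $L_3$ or both are currently in $L_4$. An agent is \emph{blocked} from a good if she already holds two goods, or holds one that clashes with it. The rule is as follows.

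\begin{quote}
Give each selected good to the lowest-numbered agent who has it on her wish list and is not blocked from it. If there is no such agent, call the good a \emph{stray}. A stray goes to agent~$1$ if she is not blocked from it, and to agent~$2$ otherwise.
\end{quote}

\begin{lemma}\label{lem:select}
However the unselected goods are allocated, the following hold at the end for each agent $i$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item She holds at most two goods and has received a good from her wish list.
\item Either $A_i$ contains one of her top two goods, or no other bundle contains two of her top three goods.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:select}. Its point is that once a stray appears, at most one further good can cause trouble. Agent~$1$ can afford to be blocked from that good, since she has first priority and two goods on her wish list.

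\paragraph{Auctioning the other goods.}
Rescale each valuation so that $a_{i4}\in\{0,1\}$, and let $w_i$ be the additive valuation with $w_i(g)=\min\{v_i(g),a_{i4}\}$. From the predictions we compute
\[
R_i=\sum_{r\geq5}a_{ir},\qquad
t_i=\max\Bigl\{3,\frac{R_i}{C}\Bigr\},\qquad
s_i=\frac{Ct_i+1}{3C+1}\geq1,\qquad
p_i(u)=\frac1{C\max\{u,s_i\}-1}.
\]
The \emph{score} $u_i$ of agent $i$ starts at $1$. It rises by $w_i(g)$ whenever she receives a good $g$, selected or not, except for the first good that she receives from her wish list. That good is among her top four and has been credited in advance. So if $a_{i4}=1$, her final score is $w_i(A_i)$ by Lemma~\ref{lem:select}(i).

\begin{quote}
When an unselected good $g$ arrives, agent $i$ bids $w_i(g)\,p_i(u_i)$ if $u_i<t_i$, and bids $0$ otherwise. The good goes to the lowest-numbered agent with the highest bid.
\end{quote}

Here $s_i$ is a score that she is sure to reach, and $t_i$ is a score at which she needs nothing more. The next lemma, proved in Appendix~\ref{app:budget}, says that all agents stay within the same budget.

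\begin{lemma}\label{lem:budget}
The winning bids of each agent sum to at most $1$.
\end{lemma}

\begin{theorem}\label{thm:four}
Given exact frequency predictions for four agents, $(3-\sqrt5)/2$-EF1 can be guaranteed by a deterministic online algorithm running in polynomial time.
\end{theorem}

\begin{proof}
Apart from sorting and finding ranks, the algorithm above uses $O(m)$ arithmetic operations, and its only irrational constant is $\sqrt5$. Fix agents $i\neq j$, and drop the subscript $i$ from $v,w,R,s,t,p$. Let $X$ be $A_j$ without the good that agent $i$ ranks best in it, with $X=\varnothing$ if $A_j=\varnothing$. We must show that $v(X)\leq Cv(A_i)$.

\paragraph{Passing to capped values.}
The excess $e=v-w$ is nonnegative, does not increase with the rank, and vanishes outside agent $i$'s top three goods. If $X$ contains none of these three, then $e(X)=0$. Otherwise $A_j$ contains at least two of them, so $A_i$ contains one of the top two by Lemma~\ref{lem:select}(ii), and the only one of the three in $X$ is the third. In both cases $e(X)\leq e(A_i)$, and it suffices to prove
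\[
w(X)\leq Cw(A_i).
\]
This is trivial if $a_{i4}=0$. So let $a_{i4}=1$. Then $w(G)=R+4$, and her final score is $u=w(A_i)\geq1$.

\paragraph{Case 1: $u\geq t$.}
If $A_j$ contains none of her top four goods, then $w(X)\leq R$. Otherwise the good removed from $A_j$ has capped value $1$, so $w(X)\leq w(G)-u-1\leq R$, as $u\geq3$. Either way, $w(X)\leq R\leq Ct\leq Cu$.

\paragraph{Case 2: $u<t$.}
Her score never falls and $p$ is nonincreasing, so she bid at least $w(g)p(u)$ on every auctioned good $g$. The winning bid was at least as high. By Lemma~\ref{lem:budget}, the set $U_k$ of goods that any agent $k\neq i$ won at auction satisfies
\begin{equation}\label{eq:loss}
w(U_k)\leq 1/p(u)=C\max\{u,s\}-1.
\end{equation}
Suppose that $u<s$. Then $s>1$, so $t>3$ and $R=Ct=(3C+1)s-1$. Each of the other three agents holds at most two selected goods, and \eqref{eq:loss} gives
\[
R+4=w(G)\leq u+3(2+Cs-1)<(3C+1)s+3=R+4,
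\]
which is absurd. Hence $u\geq s$, and $w(U_j)\leq Cu-1$. The bundle $A_j$ consists of $U_j$ and one or two selected goods, and removing its best good lowers $w$ at least as much as removing a selected one. Therefore $w(X)\leq1+w(U_j)\leq Cu$.
\end{proof}

\section{Conclusion}

We have given short proofs of all three parts of the theorem of \citet{NeohTeh2026}, which together show that frequency predictions permit a constant approximation of EF1 precisely for $n\leq4$. We have not determined the best factor for three or four agents. For four agents, the selection rule does not involve $C$ at all, so one could try to improve the factor by changing only the auction.

\appendix

\section{Proof of Lemma~\ref{lem:select}}\label{app:select}

Agents $3$ and $4$ receive selected goods only from their own wish lists, and such a good leaves the recipient's list at once. This gives two facts that are valid at all times.
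\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item If agent $3$ holds a good, then $|L_3|\leq2$, and if she holds two, then $L_3=\varnothing$. If agent $4$ holds a good, then $|L_4|\leq3$, and if she holds two, then $|L_4|\leq2$.
\item Agent $3$ is blocked from a good $g\in L_3$ only if $g\in L_4$ and she holds a good of $L_4$. Agent $4$ is blocked from a good $g\in L_4$ only if she holds two goods, or $g\in L_3$ and she holds a good of $L_3$.
\end{enumerate}
We first prove the following claim.

\begin{quote}
\emph{No agent is given a selected good from which she is blocked. Agent $2$ is never blocked from an arriving good on her wish list, and agent $1$ is blocked from at most one such good.}
\end{quote}

Until a stray appears, agents $1$ and $2$ hold at most one good each, and they hold nothing while their wish lists are nonempty. So the claim is true if there is no stray.

\paragraph{The first stray.}
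Let $x$ be the first stray, and consider the moment it arrives. By the previous remark, $x\notin L_1\cup L_2$. If $x\in L_3$, then agent $3$ is blocked from it, so by (F2) we have $x\in L_4$ and she holds some $z\in L_4$. Thus $x\in L_4$ in any case, and agent $4$ is blocked from it. By (F1) and (F2), there are three possibilities, each of which defines at most one good $y$.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Case & Agent $4$ holds & $L_3$ & $L_4$\\
\midrule
(a) & two goods & does not contain $x$ & $\{x,y\}$\\
(b) & two goods & $\{x,y\}$ & $\{x,z\}$\\
(c) & one good $x'$ & $\{x,x'\}$ & $\{x,z\}$ or $\{x,z,y\}$\\
\bottomrule
\end{tabular}
\end{center}

In each case, every good other than $y$ that clashes with $x$ is already held by agent $3$ or $4$. So agent~$1$ is blocked from $x$ only if she holds $y$, and then agent $2$ is not blocked from $x$.

\paragraph{Later goods other than $y$.}
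Wish lists only shrink, so a later good $g\neq y$ is outside $L_4$ and does not clash with $x$. By (F2), agent $3$ is not blocked from $g$ if $g\in L_3$. As long as $x$ is the only stray, an agent $1$ or $2$ with a nonempty wish list holds at most the good $x$, so she is not blocked from $g$ either. Hence $g$ is not a stray. This proves the claim unless $y$ exists and arrives after $x$.

\paragraph{The good $y$.}
Suppose that $y$ arrives after $x$. Then $x$ went to agent $1$, so agent $2$ holds nothing if $y\in L_2$ when it arrives. The wish list on which $y$ is shown in the table does not change before $y$ arrives, since $y$ is the only good on it that is still to come. We apply (F2) in each case.
\begin{itemize}[leftmargin=1.5em]
\item In case (b), $y\in L_3\setminus L_4$, so agent $3$ is not blocked from $y$.
\item In case (c), $y\in L_4\setminus L_3$ and agent $4$ still holds one good, so she is not blocked from $y$.
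\item In case (a), agent $3$ holds no good of $L_4=\{x,y\}$, so she is not blocked from $y$ if $y\in L_3$.
\end{itemize}
Thus $y$ can be a stray only in case (a) with $y\notin L_3$. It then clashes with $x$ and with nothing else, so it goes to agent $2$, who is not blocked from it. Since $y\notin L_3$ and no later good lies in $L_4$, no later good clashes with $y$. The argument of the previous paragraph therefore continues to apply to all later goods. So $y$ is the only listed good from which agent $1$ can be blocked, and the claim is proved.

\paragraph{Part (i).}
By the claim, nobody holds more than two goods. Agent $1$ has first priority and is blocked from at most one of her two listed goods, so she receives one of them. Agents $1$ and $2$ each take at most one good from their own wish lists. While agent $2$ waits for a listed good, she can lose one only to agent $1$ taking it from $L_1$, so she receives one of her two. Likewise, while agent $3$ holds nothing, she loses at most two of her three listed goods. Finally, while agent $4$ holds nothing, her four listed goods clash pairwise, so the other three agents take at most three of them.

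\paragraph{Part (ii).}
If $L_i$ ends empty, then agent $i$ has one of her top two goods. Otherwise, part (i) shows that $i\in\{3,4\}$, and that either $L_i$ consists of her top three goods, or it consists of her top two and she has the third. The goods in the final list $L_i$ were on it throughout, so they were all selected and clashed pairwise. By the claim, they lie in different bundles. Hence no other bundle contains two of her top three goods.\qed

\section{Proof of Lemma~\ref{lem:budget}}\label{app:budget}

Fix an agent and drop her subscript. The function $p$ is nonincreasing, and it is convex on $[s,\infty)$. Put
\[
b_0=1,\qquad b_1=2+\varphi(s-1),\qquad b_2=b_1+s,\qquad b_3=b_2+s.
\]
Consecutive points are at least $1$ apart, $b_1-1\geq s$, and
\[
b_3=4+(2+\varphi)(s-1)\geq4+(3+1/C)(s-1)=t+1.
\]
Let $f$ be the nonincreasing step function that equals $p(b_k)$ on $[b_k,b_{k+1})$ for $k=0,1,2$. From $C=\varphi^2=\varphi+1$ we get
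\[
Cs-1=\varphi\,(b_1-b_0),\qquad Cb_1-1=\varphi^3s,\qquad Cb_2-1=\varphi^4s.
\]
These are the reciprocals of the three values of $f$, and so
\begin{equation}\label{eq:area}
\int_{b_0}^{b_3}f=\varphi^{-1}+\varphi^{-3}+\varphi^{-4}=\varphi^{-1}+\varphi^{-2}=1.
\end{equation}

Next we check, by a convexity step that \citet{NeohTeh2026} also use, that
\begin{equation}\label{eq:window}
\int_u^{u+1}f\geq p(u)\qquad\text{for }1\leq u<t.
\end{equation}
If the interval $(u,u+1)$ contains neither $b_1$ nor $b_2$, then $f$ is equal on it to $p(b_k)$ for some $b_k\leq u$, and \eqref{eq:window} follows. Otherwise $u=b_k-1+\theta$ with $k\in\{1,2\}$ and $0<\theta<1$. Since $b_k-1\geq\max\{b_{k-1},s\}$, the integral equals
\[
(1-\theta)\,p(b_{k-1})+\theta\,p(b_k)\geq(1-\theta)\,p(b_k-1)+\theta\,p(b_k)\geq p(u).
\]

Now suppose that the agent wins a good $g$ with a positive bid while her score is $u$. Then $u<t$ and $w(g)\leq1$. As $f$ is nonincreasing, \eqref{eq:window} bounds her bid by
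\[
w(g)\,p(u)\leq w(g)\int_u^{u+1}f\leq\int_u^{u+w(g)}f.
\]
Her score then rises to $u+w(g)$ and never falls. The intervals $[u,u+w(g))$ for her different wins are therefore disjoint subsets of $[b_0,b_3)$, and by \eqref{eq:area} her winning bids sum to at most $1$.\qed

\begin{thebibliography}{99}

\bibitem[Aleksandrov et~al.(2015)]{AleksandrovEtAl2015}
Martin Aleksandrov, Haris Aziz, Serge Gaspers, and Toby Walsh.
Online fair division: Analysing a food bank problem.
In \emph{Proceedings of IJCAI}, 2015.

\bibitem[Aleksandrov and Walsh(2020)]{AleksandrovWalsh2020}
Martin Aleksandrov and Toby Walsh.
Online fair division: A survey.
In \emph{Proceedings of AAAI}, 2020.

\bibitem[Babaioff et~al.(2021)]{BabaioffEzraFeige2021}
Moshe Babaioff, Tomer Ezra, and Uriel Feige.
Fair-share allocations for agents with arbitrary entitlements.
In \emph{Proceedings of EC}, 2021. arXiv:2103.04304.

\bibitem[Banerjee et~al.(2022)]{BanerjeeEtAl2022}
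Siddhartha Banerjee, Vasilis Gkatzelis, Artur Gorokh, and Billy Jin.
Online Nash social welfare maximization with predictions.
In \emph{Proceedings of SODA}, 2022. arXiv:2008.03564.

\bibitem[Barman and Krishnamurthy(2020)]{BarmanKrishnamurthy2020}
Siddharth Barman and Sanath Kumar Krishnamurthy.
Approximation algorithms for maximin fair division.
\emph{ACM Transactions on Economics and Computation}, 8(1), 2020.

\bibitem[Bouveret and Lema\^{\i}tre(2016)]{BouveretLemaitre2016}
Sylvain Bouveret and Michel Lema\^{\i}tre.
Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
\emph{Autonomous Agents and Multi-Agent Systems}, 30(2), 2016.

\bibitem[Budish(2011)]{Budish2011}
Eric Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem[Caragiannis et~al.(2023)]{CaragiannisEtAl2023}
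Ioannis Caragiannis, Jugal Garg, Nidhi Rathi, Eklavya Sharma, and Giovanna Varricchio.
New fairness concepts for allocating indivisible items.
In \emph{Proceedings of IJCAI}, 2023.

\bibitem[Du and Sun(2026)]{DuSun2026}
Yingjian Du and Ankang Sun.
Online fair division: Pushing the frontier of approximate proportionality.
arXiv:2609.13650, 2026.

\bibitem[Huang and Teh(2026)]{HuangTeh2026}
Yichen Huang and Nicholas Teh.
Online fair division with upgrade recourse.
arXiv:2610.16943, 2026.

\bibitem[Lipton et~al.(2004)]{LiptonEtAl2004}
Richard J. Lipton, Evangelos Markakis, Elchanan Mossel, and Amin Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of EC}, 2004.

\bibitem[Neoh et~al.(2026)]{NeohPetersTeh2026}
Tzeh Yuan Neoh, Jannik Peters, and Nicholas Teh.
Online fair division with additional information.
In \emph{Proceedings of ICML}, 2026. arXiv:2505.24503.

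\bibitem[Neoh and Teh(2026a)]{NeohTehGaps2026}
Tzeh Yuan Neoh and Nicholas Teh.
Closing gaps in online fair division.
arXiv:2609.05310, 2026.

\bibitem[Neoh and Teh(2026b)]{NeohTeh2026}
Tzeh Yuan Neoh and Nicholas Teh.
Online fair division with frequency predictions.
arXiv:2610.34625, 2026.

\bibitem[Plaut and Roughgarden(2020)]{PlautRoughgarden2020}
Benjamin Plaut and Tim Roughgarden.
Almost envy-freeness with general valuations.
\emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.

\end{thebibliography}

\end{document}
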